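# A computer-free proof of the radial stability of the Guderley imploding shock

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cialdea proved that Guderley's converging shock in three dimensions is nonlinearly stable under radial perturbations for $1<\gamma\le 5/3$. His proof relies on interval arithmetic. We prove the same theorem by hand, for the whole range of $\gamma$ at once. We use the initial and the current radius of a particle as coordinates. The linear problem then reduces to one small-gain estimate, which needs only coarse bounds on the profile. A compactness argument gives nonlinear stability.

## 1. Introduction

### 1.1 The theorem

Fix $1<\gamma\le5/3$. We consider the radial Euler equations in $\mathbb R^3$,
$$\rho_t+(\rho u)_r+\tfrac2r\rho u=0,\qquad \rho(u_t+uu_r)+p_r=0,\qquad(\partial_t+u\partial_r)(p\rho^{-\gamma})=0,$$
behind a converging shock $r=s(t)$ with $s(-1)=1$. In $r<s(t)$ the state is $(\rho,u,p)=(1,0,p_0)$, with $p_0\ge0$. Let $c=\sqrt{\gamma p/\rho}$ and set
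$$\tau=-\log s,\qquad X=\log\frac rs,\qquad (u,c)=|\dot s|e^X(V,C),$$
$$M=-\frac uc,\qquad \mathbf w=(M,\log C,\log\rho),\qquad q=\frac{p_0}{\dot s^2}.$$
The Rankine–Hugoniot conditions read
$$\frac1\rho=1+V=\frac{\gamma-1+2\gamma q}{\gamma+1},\qquad C^2=\gamma(1+V)(q-V)\qquad\text{at }X=0.\tag{1.1}$$
For small $q$ they imply the Lax inequalities. We call $C^1$ data *compatible* if (1.1) and its first time derivative hold at $t=-1$ for some value of $\ddot s(-1)$. Time derivatives of the flow are computed from the equations.

Guderley's solution [6] has $p_0=0$, $s=(-t)^{1/\lambda}$ and $\mathbf w=\bar{\mathbf w}(X)$, with $\lambda=\lambda(\gamma)>1$. Put
$$\nu=\lambda-1,\qquad \mathbf h=\mathbf w-\bar{\mathbf w},\qquad \ell(\tau)=\partial_\tau\log|\dot s|-\nu .$$
The constants $K$, and those implicit in $O(\cdot)$ and $\simeq$, depend only on $\gamma$.

**Theorem 1.** There are $\mathcal E_0,\theta>0$ with the following property. Let the data be compatible, with $\|\mathbf h\|_{C^1[0,\infty)}+q\le\mathcal E\le\mathcal E_0$ at $t=-1$.

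**(a)** There is a unique piecewise $C^1$ solution with a single Lax shock for all $\tau\ge0$. The state ahead of the shock stays constant, and
$$|\mathbf h|+|\mathbf h_X|\le K\mathcal E\min(1,r^\theta),\qquad |\ell|+q\le K\mathcal Ee^{-\theta\tau}.\tag{1.2}$$

**(b)** Suppose also that $|u-\bar u|\le\mathcal E$ at $(r,t)=(1^+,-1)$. Then the shock reaches the origin at a time $t_*$ with $|t_*|\le K\mathcal E$, and
$$s\simeq(t_*-t)^{1/\lambda},\qquad |\dot s|\simeq\|u\|_\infty\simeq\|c\|_\infty\simeq(t_*-t)^{1/\lambda-1},\qquad\rho\simeq1 .$$
Behind the shock, $|u|+c\le Kr^{-\nu}$. As $t\uparrow t_*$, the functions $\frac{t_*-t}{s}(u,c)(sR,t)$ and $\rho(sR,t)$ converge to the Guderley profiles, locally uniformly in $R\neq1$.

### 1.2 Previous work and what is new

Jang, Liu and Schrecker [7] constructed the profile rigorously. Morawetz [12] and Chen, Zhang and Panarella [1] gave numerical and formal evidence for its radial stability.

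The stability theorem is due to Cialdea [3], and to my knowledge his is the only previous proof. It rests on five sign conditions and three inequalities for the profile. These are verified by interval arithmetic, using an enclosure of $\lambda(\gamma)$ built on a table of 453 nodes, Taylor barriers for the profile, and a separate treatment of $\gamma\downarrow1$.

What is new here is the proof. It uses no computer, no numerical value of $\lambda$, no expansion at the sonic point and no subdivision of the range of $\gamma$. It uses no lemma of [3]. Section 6 checks that Theorem 1 contains Theorem 1.1, Theorem 6.1 and Corollary 6.2 of [3].

The proof has three steps.

1. In the coordinates (initial radius, current radius), the shock is fixed and time translation disappears. The entropy perturbation is explicit, and the scaling mode is a constant.
2. One derivative along the outgoing characteristics removes that constant. What remains is a feedback loop, and its gain is less than $1$. So the linearized problem has no nontrivial bounded ancient solution.
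3. Compactness turns this into nonlinear exponential decay.

Several ideas are borrowed. The variables $V,C$ are those of Lazarus [8]. The normalization by the shock speed and the splitting just beyond the sonic point follow [3], which builds on [2]. The smallness of the quantity $\alpha$ below is the observation behind Whitham's characteristic rule [14]. Deducing asymptotic stability from a Liouville theorem is the method of Martel and Merle [11]. Lemma 6 is a soft form of the damping estimates for hyperbolic balance laws; see [4, 5, 13].

### 1.3 Quoted results

We use two published results, both also used in [3].

**(G) The profile** [7, Theorem 2.9 and the remark after it, Lemma 2.6, Proposition 8.1]. The profile $\bar{\mathbf w}$ exists and is smooth on $[0,\infty)$. The function $\bar V$ increases to $0$, and $\bar C$ decreases to $0$. At the unique sonic point $X_*>0$, where $1+\bar V=\bar C$, the trajectory passes through the point called $P_6$. Hence $\bar C(X_*)\le\sqrt\gamma/(\sqrt\gamma+\sqrt2)$.

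**(L) The classical $C^1$ theory in one space dimension** [9, 10]. Compatible data with a Lax shock have a unique local piecewise $C^1$ solution. It continues as long as $\|\mathbf h\|_{C^1}+q$ stays small. The equations for first derivatives hold along characteristics in integrated form.

All characteristics ahead of the shock run into it, so the state there stays constant. When $p_0=0$, this follows because $p$, and hence $u$, remains zero along particle paths.

## 2. Two coordinate systems

### 2.1 Shock-fitted coordinates

In the unknowns $\mathbf W=(M,\log c,\log\rho)$, the Euler equations have the form $\mathbf W_t+c\mathbf A(M)\mathbf W_r+\frac cr\mathbf b_0(M)=0$. The coefficients are polynomials in $M$, and $\mathbf A$ has eigenvalues $-M-1,-M,-M+1$. With $\mathbf e=(0,1,0)$ and $\mathbf b=\mathbf b_0+\mathbf A\mathbf e$, this becomes
$$\mathbf w_\tau+\mathbf B\mathbf w_X+C\mathbf b(M)+(\lambda+\ell)\mathbf e=0,\qquad\mathbf B=I+C\mathbf A(M).\tag{2.1}$$
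The speeds are $\Lambda_i=1+V+(i-2)C$ for $i=1,2,3$. Let $\mathbf l_i(M),\mathbf r_i(M)$ be dual bases of left and right eigenvectors, and let $d_i=\partial_\tau+\Lambda_i\partial_X$.

Near $(V,C)=0$ the profile equations read $V_X=-\lambda V+O(V^2+C^2)$ and $C_X/C=-\lambda+O(|V|+C)$. Hence $\bar C\simeq e^{-\lambda X}$ and $\bar M$ is bounded. By (2.1), $\bar{\mathbf w}_X+\lambda\mathbf e$ and $\bar{\mathbf w}_{XX}$ are $O(e^{-\lambda X})$, so $\bar\rho\simeq1$. The perturbation therefore solves
$$\mathbf h_\tau+\mathbf B\mathbf h_X=\mathbf G(X,\mathbf h)-\ell\mathbf e,\qquad\mathbf G(X,0)=0.\tag{2.2}$$
For bounded $\mathbf h$, the functions $\mathbf B-I$, $\mathbf G$ and their derivatives in $(X,\mathbf h)$ are $O(e^{-\lambda X})$.

### 2.2 Particle coordinates

Define the constants
$$k=\frac2\gamma\in\Big[\frac65,2\Big),\qquad n_0=\frac2{\gamma-1}\ge3,\qquad\nu_1=\frac{k\nu}2,\qquad B=2-(k+1)\nu .$$
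The radius $r_0$ at which a particle sat before it met the shock is given by $r_0^3=s^3+3\int_s^r\rho\, r'^2dr'$. Put
$$\xi=\log r_0,\qquad y=-\log r,\qquad x=\xi+y,\qquad\mu=\rho e^{-3x},\qquad n=\mu-1 .$$
The shock is $x=0$, and $x_X=n$. Conservation of mass says $d\xi=\mu(dr-u\,dt)/r$. So $(y,\xi)$ are coordinates wherever $u<0$, and
$$\mathcal L_\pm:=\frac rc\big(\partial_t+(u\pm c)\partial_r\big)=(M\mp1)\partial_y\pm\mu\,\partial_\xi .$$
With $U=\log|u|$, $P=\gamma^{-1}\log p$ and $S=P-\log\rho$, the characteristic form of the Euler equations is
$$\mathcal L_\pm P\mp M\mathcal L_\pm U=2M,\qquad\partial_yS=0.\tag{2.3}$$
Moreover $\log M=U-(\log\rho)/n_0-S/k+\text{const}$.

### 2.3 Identities for the profile

From here to the end of Section 4, we drop the bars on the profile. Until §4.4 we work on $0\le X\le X_*$.

Self-similarity gives
$$U=\nu y+\hat U(x),\qquad P=k\nu y+\hat P(x),\qquad S=-k\nu\xi+\text{const}.$$
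Since $d_2\xi=0$ and $\xi=x+X-\tau$, we have $\mu=1/(1+V)$. Put $v=n/M$. Then
$$1/C=M+1/v,\qquad\Lambda_1=(1-v)/\mu .$$
At the shock, $n=n_0$, $M=M_0:=\sqrt{kn_0/2}$ and $v=v_0:=\sqrt{n_0+2}\ge\sqrt5$. At the sonic point, $v=1$ and $n=M=:M_*$. By (G), both $\mu$ and $v=\mu C$ decrease, and
$$\sqrt k\le M_*\le n\le n_0,\qquad M_0+\frac1{v_0}\le M+\frac1v\le M_*+1.\tag{2.4}$$

Let $N(z)=\nu(z+1)(z+k)-2z=\nu z^2-Bz+k\nu$. Equations (2.3) become
$$\alpha:=\hat P_x+M\hat U_x=\frac{N(M)}{n-M},\qquad\beta:=\hat P_x-M\hat U_x=\frac{N(-M)}{n+M}.\tag{2.5}$$
Smoothness forces $N(M_*)=0$. Thus, with $M_-=k/M_*\le\sqrt k$,
$$N(z)=\nu(z-M_*)(z-M_-),\qquad\frac2\nu=1+k+M_*+M_-\ge(1+\sqrt k)^2.\tag{2.6}$$
In particular $B=\nu(M_*+M_-)\ge\nu$ and $\nu_1<0.35$.

Let $\eta=\int_0^x\frac{\mu}{M+n}dx$, and let $\eta=L$ at the sonic point. Define
$$\kappa=-(\log\mu)_x,\qquad J=\frac{M+n}\mu(\nu+\hat U_x),\qquad g=(\log M)_\eta,\qquad D=-v_\eta,$$
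$$\sigma=\frac M{n_0},\qquad A=\frac{v+1}2\alpha,\qquad E=\frac2{\mu(M+1)} .$$
From (2.5) we get $\hat P_x=\frac{B+v\alpha}{v+1}$ and $M\hat U_x=\frac{\alpha-B}{v+1}$. Substituting these, and using $(n-M)\alpha=N(M)$, gives
$$\mu J=\nu(M+n)+\alpha-B=\frac{N(n)}{n-M},\qquad J=\nu-E+\frac\alpha{M+1},\tag{2.7}$$
$$3-\kappa=k\nu+\frac{B+v\alpha}{v+1},\qquad g=J-\frac{M+n}{\mu n_0}(3-\kappa),\tag{2.8}$$
$$g=\nu_1-\frac H\mu,\qquad H:=(1-\sigma)\mu(\nu-J)+2\sigma=2-(1-\sigma)\big(\nu(M+k)+\alpha\big),\tag{2.9}$$
$$D=\kappa(v+1)+vg=1+\nu+v(3-k\nu-\alpha+g).\tag{2.10}$$

## 3. Coarse bounds on the profile

**Lemma 2.** On $[0,X_*]$:

(a) $0\le J\le\nu$, $\ M>\sqrt k$ and $\kappa\ge1.65$;

(b) $g\le\nu_1$, $\ \sigma\le\frac12$ and $\nu\le\frac2{M_*+3}$;

(c) $A\le J/2$;

(d) $D\ge\frac{10}3+2.3(v-1)$. In particular $D\ge\frac53(v+1)$ and $D\ge2.3v+1$.

*Proof.* (a) The last inequality in (2.4) is equivalent to $\mu(n-M)\ge n(n-M_*)$. So (2.6) and (2.7) give $0\le\mu J\le\nu(\mu-M_-)$, and therefore $\alpha\le\nu(1+M_*-M)$. Also $\alpha\le0$ when $\sqrt k\le M\le M_*$. Thus $\alpha\le\nu$ wherever $M\ge\sqrt k$. At such points (2.8) gives $3-\kappa\le k\nu+\frac{B+\nu}2=1+\nu_1\le1.35$, and
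$$\frac{d\log M}{d\log\mu}\le\frac{3-\kappa}{n_0\kappa}\le\frac5{6n_0}.\tag{3.1}$$
Integrate from the shock, using $\mu\ge2$ and $n_0\ge3$. As long as $M\ge\sqrt k$,
$$\log\frac{M_0}M\le\frac5{18}\log\frac{n_0+1}2<\frac12\log\frac{n_0}2=\log\frac{M_0}{\sqrt k}.$$
So $M$ never reaches $\sqrt k$.

(b) Since $\sigma\le1/v\le1$, we have $H\ge0$ and $g\le\nu_1$. Where $g>0$, (2.10) gives $D\ge\kappa(v+1)$. Hence $g\le\frac29\frac D{v+1}$ everywhere. Integrating from the shock, where $\sigma=1/v_0$,
$$\sigma\le\frac1{v_0}\Big(\frac{v_0+1}2\Big)^{2/9}\le\frac1{\sqrt5}\Big(\frac{\sqrt5+1}2\Big)^{2/9}<\frac12 .$$
At the sonic point this says $k+M_-\ge2$. The bound on $\nu$ now follows from (2.6).

(c) If $M\le M_*$ and $v>1$, then $A\le0$. Let $M>M_*$ and put $\mu_*=M_*+1$. By (3.1),
$$M-M_*\le M\log\frac M{M_*}\le\frac56\sigma\log\frac\mu{\mu_*}\le\frac56\sigma\,\frac{n-M_*}{\sqrt{\mu\mu_*}} .$$
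By (2.4), $\mu\le v\mu_*$. Since $\sigma\le\min(\frac12,\frac1v)$, we obtain
$$\frac AJ=\frac{v+1}2\,\mu\,\frac{M-M_*}{n-M_*}\cdot\frac{M-M_-}{n-M_-}\le\frac56\,\sigma\,\frac{v+1}{2\sqrt v}\le\frac56\cdot\frac3{4\sqrt2}<\frac12 .$$
The case $v=1$ follows by continuity.

(d) By (2.8) and (2.10),
$$D=3(v+1)+vJ-\Big(1+\frac n{\mu n_0}\Big)\big(2+(k-1)\nu+k\nu(v-1)+v\alpha\big).$$
Here $1+\frac n{\mu n_0}\le\frac4{2+k}\le\frac54$. By (c), the term $vJ$ absorbs the term containing $\alpha$. Then (2.6) gives
$$D\ge6-\frac{16\sqrt k}{(2+k)(1+\sqrt k)}+(v-1)\Big(3-\frac8{(2+k)(1+1/\sqrt k)^2}\Big).$$
We have $(2+k)(1+\sqrt k)-6\sqrt k=(\sqrt k-1)(k+2\sqrt k-2)\ge0$. By Hölder's inequality, $(2+k)(1+1/\sqrt k)^2\ge(1+2^{1/3})^3>11.5$. This proves (d). ∎

By (d), $v\in[1,v_0]$ is a smooth coordinate. All remaining bounds are expressed through the single number $m=\min_{[0,X_*]}M>1$. Put
$$\varepsilon=\frac2{m+3}<\frac12,\qquad\varepsilon_2=\frac2{m+2},\qquad\omega=\frac{0.6\,\varepsilon m}{m+2.5}.$$
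The following are immediate:
$$\nu\le\varepsilon,\qquad\frac1\mu\le\frac1{M+1}\le\varepsilon,\qquad\omega\le0.11,\qquad\frac\omega{M+1}\le0.1\varepsilon,\qquad\frac\omega M\le0.3\varepsilon\varepsilon_2 .$$

**Lemma 3.**

(a) $|g|\le\varepsilon$, $\ v_0\le m+1.45$, $\ L\le0.26+0.09m$ and $M\le1.2m$.

(b) $|\alpha|\le\omega$ and $|A_v|\le\frac54\omega$.

*Proof.* (a) Since $\nu_1\ge\frac35\nu$, (2.9) gives $g\ge(\sigma-\frac25)\nu-2\sigma\varepsilon\ge-\varepsilon$. Also $g\le\nu_1\le\varepsilon$.

Since $M_0=v_0-2/v_0$, (2.4) gives $v_0\le m+1+1/v_0\le m+1.45$. By Lemma 2(d) and the tangent bound $\log z\le0.204+0.3z$,
$$L=\int_1^{v_0}\frac{dv}D\le\frac{\log\big(1+0.69(m+0.45)\big)}{2.3}\le0.26+0.09m .$$
Hence $\log(M/m)\le\varepsilon L\le0.18<\log1.2$.

(b) Put $G=vg/D=-v(\log M)_v$. By (a),
$$|G|\le\frac\varepsilon{2.3}\le0.22,\qquad|(\log M)_v|\le\frac{0.6\,\varepsilon}{v+1}.\tag{3.2}$$
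So $M\le M_*\frac{v+1}2\le0.3M_*D$. Also $\nu M_*\le\frac{2M_*}{M_*+3}\le\frac{2m}{m+2.5}$. Together these give $\varepsilon\nu M/D\le\omega$.

Let $\Phi=(v-1)\alpha=\nu(M+k/M)-B$. Then $v\Phi_v=-\nu(M-k/M)G$, so $|\Phi_v|\le\omega$. Since $\Phi$ vanishes at $v=1$, we get $|\alpha|\le\omega$.

Now let $\Gamma=\max\big(1,\sup|(v\Phi_v)_v|/\omega\big)$. With $\vartheta=\log v$, both $|\Phi_\vartheta|$ and $|\Phi_{\vartheta\vartheta}|$ are at most $\Gamma\omega e^\vartheta$, and
$$A=\frac\vartheta2\coth\frac\vartheta2\int_0^1\Phi_\vartheta(z\vartheta)\,dz .$$
The prefactor is positive and increasing. So $|A_\vartheta|$ is at most its value for $\Phi=\Gamma\omega(e^\vartheta-1)$. Using $(v+1)\alpha_v=2A_v-\alpha$, we obtain
$$|A_v|\le\tfrac12\Gamma\omega,\qquad(v+1)|\alpha_v|\le(\Gamma+1)\omega .$$
It remains to show that $\Gamma\le\frac52$. We have
$$(v\Phi_v)_v=\frac{\nu M}D\Big[\Big(1+\frac k{M^2}\Big)gG-\Big(1-\frac k{M^2}\Big)DG_v\Big].$$
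Since $0<k/M^2<1$, this gives $\Gamma\le\max\big(1,\ 0.22+\sup|DG_v|/\varepsilon\big)$. Differentiating $G\cdot D/v=g$, with (2.9) and (2.10), gives
$$DG_v=\Big[(1-G)^2\frac{Hn}{\mu^2}+(1+\nu)\frac gD\Big]-(1-G)\frac v\mu H_v+Gv\alpha_v .$$
We bound the three terms.

*First term.* Since $\frac{2n}{\mu^2}\le\frac98\cdot\frac2{n+3}$, we have $0\le\frac{Hn}{\mu^2}\le(1-\sigma)\varepsilon+\frac98\sigma\varepsilon\le\frac{17}{16}\varepsilon$. Also $(1+\nu)|g|/D\le0.45\varepsilon$. If $g\ge0$, then $(1-G)^2\le1$. If $g<0$, the two summands have opposite signs and $(1-G)^2\le1.49$. In both cases the bracket is at most $1.6\varepsilon$ in absolute value.

*Second term.* At fixed $\alpha$ we have $|M\partial_MH|=|(2\sigma-1)\nu M+\sigma(k\nu+\alpha)|\le\varepsilon\mu$. Also $\mu(v+1)\ge2v(M+1)$. Hence
$$\frac v\mu|H_v|\le\varepsilon|G|+\frac v\mu|\alpha_v|\le\big(0.22+0.05(\Gamma+1)\big)\varepsilon .$$

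*Third term.* We have $|Gv\alpha_v|\le\frac\varepsilon{2.3}(\Gamma+1)\omega\le0.05(\Gamma+1)\varepsilon$.

Altogether,
$$\Gamma\le0.22+1.6+1.22\big(0.22+0.05(\Gamma+1)\big)+0.05(\Gamma+1)\le2.2+0.12\,\Gamma .$$
Thus $\Gamma\le\frac52$. ∎

## 4. A Liouville theorem

**Proposition 4.** There are $X_1>X_*$ and $\tau_0>0$ with the following property. Let $\mathbf h$ be bounded and Lipschitz on $[0,X_1]\times(-\infty,0]$, and let $f(\tau)$ be Lipschitz. Suppose they solve the linearized problem
$$\mathbf h_\tau+\mathbf B(\bar{\mathbf w})\mathbf h_X=\mathbf G_{\mathbf h}(X,0)\mathbf h-f'\mathbf e,\qquad\mathbf h(0,\tau)=0.\tag{4.1}$$
Then $\mathbf h=0$ and $f'=0$ for $\tau\le-\tau_0$.

By mollifying in $\tau$, we may assume that the solution is smooth in $\tau$ for $\tau\le-1$. By (4.1), it is then smooth wherever $X\ne X_*$.

### 4.1 Reduction to a triangular system

Consider the flows with $\mathbf w=\bar{\mathbf w}+\varsigma\mathbf h$ and $\lambda|\dot s|=e^{\nu\tau+\varsigma f}$. They satisfy (1.1) with $q=0$ exactly. On $X<X_*$ they satisfy the Euler equations, and hence (2.3), up to an error that is locally $O(\varsigma^2)$.

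Write $\delta$ for the $\varsigma$-derivative at $\varsigma=0$ with $(X,\tau)$ fixed. Write a tilde for the same derivative with $(y,\xi)$ fixed. Then $\tilde U=\delta U-\hat U_x\delta x$ and $\tilde P=\delta P-\hat P_x\delta x$, where
$$(\delta x)_X=\mu(\delta\log\rho-3\,\delta x),\qquad\delta x|_{X=0}=0.\tag{4.2}$$
So $\tilde U-f(\tau)$ and $\tilde P-kf(\tau)$ are bounded and Lipschitz. At the shock, $\tilde U=f$ and $\tilde P=\tilde S=kf$.

Use the coordinates $\eta$ and $T=\eta-\xi$. The difference $T-\tau$ is bounded and vanishes at the shock. Fix $T_0$ so that $\{T\le T_0\}\subset\{\tau\le-1\}$, and work in $\{T\le T_0\}$. With $W=\frac{v-1}2$,
$$\mathcal L_+=\mu\,\partial_\eta,\qquad\mathcal L_-=\frac{2\mu}{v+1}\mathcal D,\qquad\mathcal D:=\partial_T-W\partial_\eta .$$
Since $\partial_y\tilde S=0$, we have $\tilde S=kf(T-\eta)$.

The variations of $\log\mu$ and $\log M$ are $\varrho=\tilde P-\tilde S$ and $\mathfrak m=\tilde U-\varrho/n_0-\tilde S/k$. We linearize (2.3), and simplify with the background identity $\partial_y(P+U)-\mu\partial_\xi U=2$. This gives
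$$\mathcal D\tilde P+M\mathcal D\tilde U=A\varrho-MJ\mathfrak m,\qquad\tilde P_\eta-M\tilde U_\eta=-\beta\varrho+\frac{2MJ}{v+1}\mathfrak m.\tag{4.3}$$
Define
$$z=\frac{\tilde P+M\tilde U}{M+k},\qquad\zeta=z_\eta,\qquad\varphi=z-\tilde U,\qquad\psi=\frac{kz-\tilde S}2,\qquad\chi=\frac M{M+k}.$$
Then $\zeta$ is bounded, $\tilde P=kz+M\varphi$, $\ \varrho=2\psi+M\varphi$ and $\mathfrak m=\psi-(1+\sigma)\varphi$. The system (4.3) becomes
$$\mathcal Dz=\chi(a\varphi-b\psi),\qquad\varphi_\eta=\frac{M-k}{2M}\zeta-j_1\varphi-j_2\psi,\qquad\psi_\eta=\frac k2\big(\zeta+f'(T-\eta)\big),\tag{4.4}$$
where
$$a=A+(1+\sigma)J+Wg,\qquad b=J-\frac{2A}M,$$
$$j_1=\frac{g+\beta}2+\frac{(1+\sigma)J}{v+1},\qquad j_2=\frac\beta M-\frac J{v+1}.$$
At $\eta=0$ we have $z=f$, and so
$$\varphi=\psi=0,\qquad f'=W\zeta\qquad\text{at }\eta=0.\tag{4.5}$$

Differentiate the first equation of (4.4) in $\eta$ and multiply by $W$. This gives
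$$\mathcal D(W\zeta)=W\Big[\Theta\zeta-\tfrac k2\chi b\,f'(T-\eta)+\chi(a_1\varphi-b_1\psi)\Big],\tag{4.6}$$
where
$$a_1=a_\eta+\big((1-\chi)g-j_1\big)a,\qquad b_1=b_\eta+(1-\chi)gb+j_2a,$$
$$\Theta=\chi\Big(\frac{M-k}{2M}a-\frac k2b\Big)=\frac{A-(1-\sigma)J}2+\chi\frac{M-k}{2M}Wg .$$
The last equality uses $k(1+2/n_0)=2$.

The bounds $1<M\le n_0/2$ imply $\frac{|M-k|}{2M}\le\frac k4$. So Lemma 2(b),(c) and Lemma 3(a) give
$$\Theta\le\tfrac k4\chi\varepsilon W.\tag{4.7}$$

### 4.2 The coefficients

**Lemma 5.** We have $j_1\ge-\frac14$, $\ j_2\ge0$, $\ |b|\le\varepsilon+0.3\varepsilon\varepsilon_2(v+1)$, and
$$|a_1|\le2\varepsilon\Big(D-\frac{v-1}4\Big),\qquad|b_1|+2\varepsilon(v-1)j_2\le3.2\,\varepsilon\varepsilon_2D .$$

*Proof.* **The coefficients $j_1,j_2$.** By (2.5), $(v+1)\beta=\nu M+B+k\nu/M$. This lies between $\nu M$ and $2+\nu(M-1)$. Hence $j_1\ge g/2\ge-\frac14$, and
$$0\le(v+1)j_2\le\frac{2+\varepsilon(m-1)}m\le3\varepsilon_2 .$$
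Since $M\le M_*+1$, Lemma 2(b) gives $\nu(M+2)\le2$. Therefore
$$|j_1-(1-\chi)g|\le\frac\varepsilon2+\frac{1+\frac\nu2(M+2)}{v+1}\le\frac14+\frac2{v+1}.$$

**The coefficient $a$.** By (2.7)–(2.9),
$$g=\nu_1-(1+M\sigma)E+\frac{(1-\sigma)\alpha}{M+1},\qquad(1+\sigma)J-g=\sigma(v+1)\Big(ME+\frac\alpha{M+1}\Big).$$
Hence $a=\frac{v+1}2\nu_1+a^{\rm I}+a^{\rm II}$, where
$$a^{\rm I}=\frac{v+1}\mu\cdot\frac{M\sigma-1}{M+1},\qquad a^{\rm II}=\frac{M+2+\sigma}{M+1}A .$$
By Lemma 3(a), $M\sigma=(M/M_0)^2/\gamma\in[0.4,1.44]$. Also $\frac{v+1}\mu\le\frac2{M+1}$ and $(M+2.5)\omega\le0.6\varepsilon M$. So
$$|a|\le\frac{v+1}2\,\varepsilon\Big(1+\frac{1.2+0.6M}{M+1}\Big)\le0.95\,\varepsilon(v+1).$$

As a function of $(v,M)$, the term $a^{\rm I}$ satisfies $|\partial_va^{\rm I}|\le\frac{0.6(M-1)}{(M+1)^3}$ and
$$|M\partial_Ma^{\rm I}|=\frac{v+1}{\mu(M+1)}\Big|2+(M\sigma-1)\Big(\frac1\mu+\frac1{M+1}\Big)\Big|\le\frac5{(M+1)^2}.$$
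By (3.2) and $\varepsilon(M+3)\ge2$, the total derivatives obey
$$|a^{\rm I}_v|\le\frac\varepsilon{M+1}\Big(0.3+\frac{1.5}{M+1}-\frac{1.2}{(M+1)^2}\Big)\le\frac{0.75\,\varepsilon}{M+1},$$
$$|a^{\rm II}_v|\le\frac{0.75\,\varepsilon M}{M+1}+\frac{0.3\,\varepsilon\omega M}{(M+1)^2}\le\frac{0.75\,\varepsilon M}{M+1}+0.01\varepsilon .$$
Adding $\nu_1/2\le\varepsilon/2$ gives $|a_v|\le1.26\varepsilon$. Since $a_\eta=-Da_v$,
$$|a_1|\le\varepsilon\Big[1.26D+0.95\Big(2+\frac{v+1}4\Big)\Big]\le\varepsilon\Big[2D-\frac{v-1}2\Big].$$
The last step is Lemma 2(d).

**The coefficient $b$.** By (2.7), $b=\nu-E-b^{\rm I}$, where $b^{\rm I}=\frac{2A}M-\frac\alpha{M+1}$. Both $\nu$ and $E$ lie in $[0,\varepsilon]$, and $|b^{\rm I}|\le(v+1)\omega/M$. This gives the bound on $|b|$.

Next,
$$|E_v|\le(1+2|G|)\frac{EM}\mu\le1.44\,\frac{2M}{(M+1)^3}\le1.1\,\varepsilon\varepsilon_2 .$$
Here we used $M(M+2)(M+3)\le1.52(M+1)^3$. For $M=1+z$ with $z\ge0$, the difference of the two sides is $(0.16-0.76z+1.12z^2)+0.52z^3>0$.

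The quantity $2A_v-\frac M{M+1}\alpha_v$ is a convex combination of $2A_v$ and $\alpha$, because $(v+1)\alpha_v=2A_v-\alpha$. Also $|M\partial_Mb^{\rm I}|\le(v+1)\omega/M$. So Lemma 3(b) and (3.2) give
$$|b^{\rm I}_v|\le(2.5+0.3)\,\omega/M\le0.84\,\varepsilon\varepsilon_2 .$$

Since $1-\chi\le\varepsilon_2$ and $|b|\le0.5+0.1(v+1)\le0.21D$, we have $|(1-\chi)gb|\le0.21\,\varepsilon\varepsilon_2D$.

Finally, since $(v+1)(2.3v+1)\ge9v-3$,
$$j_2\big(|a|+2\varepsilon(v-1)\big)\le3\varepsilon\varepsilon_2\frac{3v-1}{v+1}\le\varepsilon\varepsilon_2D .$$
The four constants add up to $1.1+0.84+0.21+1<3.2$. ∎

### 4.3 The gain is less than one

Let $\mathfrak n$ be the supremum of $|W\zeta|$ over $T\le T_0$ and $0\le\eta<L$. It is finite, and $|f'|\le\mathfrak n$ by (4.5).

By (4.4), $|\varphi|\le\hat\varphi(\eta)$ and $|\psi|\le\hat\psi(\eta)$, where $\hat\varphi(0)=\hat\psi(0)=0$ and
$$\hat\varphi_\eta=\frac{k\mathfrak n}{4W}+\frac14\hat\varphi+j_2\hat\psi,\qquad\hat\psi_\eta=\frac{k\mathfrak n}2\Big(1+\frac1W\Big).$$
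Since $v_\eta=-D$, Lemma 5 gives
$$|a_1|\hat\varphi+|b_1|\hat\psi\le\frac{k\mathfrak n}2\big[2\varepsilon+3.2\varepsilon\varepsilon_2(v+1)\big]-\frac d{d\eta}\Big[(v-1)\big(2\varepsilon\hat\varphi+3.2\varepsilon\varepsilon_2\hat\psi\big)\Big].$$
The last bracket is nonnegative and vanishes at $\eta=0$. So it can be dropped after integrating over $(0,L)$.

Followed backward in time, a characteristic of $\mathcal D$ tends to $\eta=L$, where $W\zeta\to0$. Along it, $W\,dT=|d\eta|$. Integrate (4.6) along it, using (4.7) and $\frac k2\chi\le\frac M{M+2}\le\frac m{m+5/3}$. We obtain
$$\mathfrak n\le\frac{m\,\mathfrak n}{m+5/3}\int_0^L\Big[\frac\varepsilon2+|b|+2\varepsilon+3.2\varepsilon\varepsilon_2(v+1)\Big]d\eta\le\frac{7m\,I}{(m+3)(m+5/3)}\,\mathfrak n,\tag{4.8}$$
where $I=\int_0^L[1+\varepsilon_2(v+1)]\,d\eta$.

By Lemma 2(d), $v+1\le D/2.3+0.551$. Also $\int_0^LD\,d\eta=v_0-1$. So Lemma 3(a) and the tangent bound $\frac1{m+2}\ge\frac{12-m}{49}$ give
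$$I\le0.26+0.09m+\frac{0.97m+0.68}{m+2}=1.23+0.09m-\frac{1.26}{m+2}\le0.93+0.116m .$$
Therefore
$$(m+3)(m+\tfrac53)-7mI\ge0.188m^2-1.85m+5>0,$$
because the discriminant is negative. The factor multiplying $\mathfrak n$ in (4.8) is thus less than $1$, and $\mathfrak n=0$.

It follows that $f'=\zeta=\varphi=\psi=0$. Hence $\varrho=\mathfrak m=0$ and $\tilde U=f$. Now $\delta\log\rho=(\log\rho)_x\delta x$, so (4.2) is homogeneous and $\delta x=0$. Thus $\delta\rho=\delta M=\delta V=0$.

Choose $\tau_0$ so that $\{\tau\le-\tau_0\}\subset\{T\le T_0\}$. We have shown that $f'=0$, and that $\mathbf h=0$ on $[0,X_*]$, for $\tau\le-\tau_0$.

### 4.4 Crossing the sonic point

When $f'=0$, the components $h_i=\mathbf l_i\mathbf h$ of a solution of (4.1) satisfy $d_ih_i=\sum_jF_{ij}(X)h_j$, with smooth $F_{ij}$. We claim that
$$\Lambda_1'(X_*)>0,\qquad F_{11}(X_*)\le0.\tag{4.9}$$
The first inequality follows from $\Lambda_1=(1-v)/\mu$ and $D>0$.

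For the second, write the incoming equation in (2.3) as $d_1P+Md_1U=2MC$. At $X_*$ the profile has $C=1/\mu$, $\ d_1U=\nu$ and $P_X+MU_X=M(\alpha-2/\mu)$. The linearization there is
$$\partial_\tau(\delta P+M\delta U)=2\,\delta(MC)-\nu\,\delta M-M(\alpha-2/\mu)\,\delta\Lambda_1 .$$
Normalize the first eigenvector by $\delta P=M\delta U=\frac12$ and $\delta S=0$. On it,
$$\delta(MC)=\frac1{2\mu},\qquad\delta M=\frac{1-\sigma}2,\qquad M\delta\Lambda_1=-\frac{M+\sigma}{2\mu}.$$
At $X_*$ we have $\mu=M+1$ and $A=\alpha$. So (2.7) and Lemma 2 give
$$F_{11}(X_*)=\frac1\mu-\frac{(1-\sigma)\nu}2+\frac{M+\sigma}{2\mu}\Big(\alpha-\frac2\mu\Big)=\frac{A-(1-\sigma)J}2\le0 .$$

Now let $\mathfrak h$ be the supremum of $|\mathbf h|/(X-X_*)$ over $X_*<X\le X_1$ and $\tau\le-\tau_0$. It is finite because $\mathbf h$ is Lipschitz and vanishes at $X_*$. Integrating from $X_*$ along the second and third characteristics gives $|h_2|+|h_3|\le K\mathfrak h(X-X_*)^2$.

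The bounded function $Z=h_1/(X-X_*)$ therefore satisfies
$$d_1Z=\Big(F_{11}-\frac{\Lambda_1}{X-X_*}\Big)Z+O\big(\mathfrak h\,(X_1-X_*)\big).$$
For $X_1$ close to $X_*$, the coefficient of $Z$ is at most $-\frac12\Lambda_1'(X_*)$, by (4.9). Integrating from $\tau=-\infty$ gives $\mathfrak h\le K(X_1-X_*)\mathfrak h$. So $\mathfrak h=0$ if $X_1-X_*$ is small. This proves Proposition 4. ∎

## 5. Proof of Theorem 1(a)

Consider a solution on a time interval where $\|\mathbf h\|_{C^1}+q\le\mathcal E_1$, with $\mathcal E_1$ small and fixed. We prove (1.2) there, with constants independent of the interval. For $\mathcal E_0\ll\mathcal E_1$, part (a) then follows from (L) by continuation.

### 5.1 Derivatives and boundary values

Let $Y_i=\mathbf l_i(M)\mathbf h_X$, and differentiate (2.2) in $X$. The function $\ell$ drops out, because it does not depend on $X$ and does not enter the equation for $M$. We obtain
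$$d_iY_i=\sum_j\mathcal K_{ij}(X)Y_j+O\big(e^{-\lambda X}(|\mathbf h|+|Y|^2)\big),\qquad\mathcal K_{ij}=F_{ij}-\bar{\mathbf l}_i\bar{\mathbf B}_X\bar{\mathbf r}_j=O(e^{-\lambda X}).\tag{5.1}$$
By (4.9), $\mathcal K_{11}(X_*)=F_{11}(X_*)-\bar\Lambda_1'(X_*)<0$.

We have $q_\tau=-2(\nu+\ell)q$. At $X=0$, (1.1) therefore gives $\mathbf h=O(q)$ and $\mathbf h_\tau=O(q+q|\ell|)$. By (2.2),
$$\Lambda_iY_i+\ell\,\mathbf l_i\mathbf e=O(q+q|\ell|)\qquad\text{at }X=0 .$$
The covector $\mathbf l_1$ is proportional to $dP+M\,dU$, which takes the value $k+M\ne0$ on $\mathbf e$. Since $\Lambda_2,\Lambda_3>0$, it follows that
$$|\ell|+|Y_2|+|Y_3|\le K(|Y_1|+q)\qquad\text{at }X=0.\tag{5.2}$$
In particular $q_\tau\le-\nu q$.

### 5.2 The region $0\le X\le X_1$

Let $\mathcal N(\tau)=q+\sup_{[0,X_1]}|Y|$. In this region $|\mathbf h|+|\mathbf h_\tau|+|\ell|\le K\mathcal N$.

We have $\Lambda_1<0$ at $X=0$ and $\Lambda_1>0$ at $X_1$. So backward characteristics of the first family stay in $[0,X_1]$. Those of the other two families leave only through $X=0$. Apply (5.1) first to $Y_1$, and then, with (5.2), to $Y_2$ and $Y_3$. Gronwall's inequality gives
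$$\mathcal N(\tau)\le Ke^{K(\tau-\tau')}\mathcal N(\tau')\qquad(\tau'\le\tau).\tag{5.3}$$

**Lemma 6.** If $\mathcal E_1$ is small enough and $\tau_1$ is large enough, then $\mathcal N(\tau)\le\frac12\sup_{[\tau-\tau_1,\tau]}\mathcal N$ for $\tau\ge\tau_1$.

*Proof.* Suppose not. After shifting time, there is a sequence of solutions on intervals $[-\tau_1,0]$ with
$$\tau_1\to\infty,\qquad\mathcal S:=\sup\mathcal N\to0,\qquad\mathcal N(0)>\mathcal S/2 .$$
We suppress the index of the sequence. Put $f(\tau)=\int_{-\tau_0}^\tau\ell$.

The functions $\mathbf h/\mathcal S$ and $f/\mathcal S$ are uniformly Lipschitz, and $\mathbf h/\mathcal S$ is uniformly bounded. Also $q/\mathcal S\to0$ locally uniformly, since $q_\tau\le-\nu q$. So a subsequence converges locally uniformly to a solution of (4.1). By Proposition 4, $\mathbf h/\mathcal S$ and $\mathbf k:=(\mathbf h+f\mathbf e)/\mathcal S$ tend to $0$ locally uniformly in $\tau\le-\tau_0$. Below, $o(1)$ is meant in this sense.

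For $j\ne i$, equation (2.2) gives
$$\frac{Y_j}{\mathcal S}=\frac{\mathbf l_j\,d_i\mathbf k}{\Lambda_i-\Lambda_j}+o(1).$$
Insert this into Duhamel's formula for (5.1) along an $i$-characteristic, and integrate by parts. The coefficients are uniformly Lipschitz and $\mathbf k\to0$, so the off-diagonal terms are $o(1)$. Along the characteristic, on bounded intervals $[\tau',\tau]\subset(-\infty,-\tau_0]$, we get
$$\frac{Y_i(\tau)}{\mathcal S}=\exp\Big(\int_{\tau'}^\tau\mathcal K_{ii}\Big)\frac{Y_i(\tau')}{\mathcal S}+o(1).\tag{5.4}$$

Fix a neighbourhood of $X_*$ on which $\mathcal K_{11}\le-c_0<0$. Every backward 1-characteristic enters it in bounded time and stays there. So $\limsup|Y_1|/\mathcal S\le Ke^{-c_0(\tau-\tau')}$. Letting $\tau'\to-\infty$ gives $Y_1/\mathcal S=o(1)$.

The other backward characteristics reach $X=0$ in bounded time. By (5.2) and (5.4), $Y_2/\mathcal S$ and $Y_3/\mathcal S$ are also $o(1)$. Hence $\mathcal N(-\tau_0)/\mathcal S\to0$. By (5.3), $\mathcal N(0)/\mathcal S\to0$, a contradiction. ∎

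Choose $0<\theta\le\lambda/2$ with $e^{\theta\tau_1}\le\frac32$. By (5.3) on $[0,\tau_1]$ and Lemma 6 afterwards, $\sup e^{\theta\tau}\mathcal N\le K\mathcal E+\frac34\sup e^{\theta\tau}\mathcal N$. Hence
$$|\mathbf h|+|\mathbf h_X|+|\ell|+q\le K\mathcal Ee^{-\theta\tau}\qquad(0\le X\le X_1).\tag{5.5}$$
Since $e^{-\theta\tau}=s^\theta\le\min(1,r^\theta)$, this proves (1.2) for $X\le X_1$.

### 5.3 The region $X\ge X_1$

Here all three speeds are bounded below by a positive constant and equal $1+O(e^{-\lambda X})$. So $\log r=X-\tau$ varies by a bounded amount along each characteristic. The weight $\min(1,r^\theta)$ therefore varies by a bounded factor.

With $h_i=\mathbf l_i(M)\mathbf h$, equations (2.2) and (5.1) give
$$|d_ih_i|+|d_iY_i|\le Ke^{-\lambda X}(|\mathbf h|+|Y|)+K|\ell| .$$
A backward characteristic ends on $\{\tau=0\}$ or on $\{X=X_1\}$, at some time $\tau'\ge0$. By (5.5) and the bound on the data, both the values at that endpoint and $\int_{\tau'}^\tau|\ell|$ are at most $K\mathcal Ee^{-\theta\tau'}$. This is at most $K\mathcal E$ times the weight.

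Thus $\mathcal M(X)=\sup_\tau(|\mathbf h|+|Y|)/\min(1,r^\theta)$ satisfies
$$\mathcal M(X)\le K\mathcal E+K\int_{X_1}^Xe^{-\lambda X'}\mathcal M(X')\,dX' .$$
Gronwall's inequality gives $\mathcal M\le K\mathcal E$. This completes the proof of (1.2) and of Theorem 1(a). ∎

## 6. Proof of Theorem 1(b), and comparison with [3]

**Proof of (b).** At $(r,t)=(1^+,-1)$ we have $u=|\dot s|V$ and $\bar u=\bar V/\lambda$. So the hypothesis gives $\lambda|\dot s(-1)|=1+O(\mathcal E)$. By (1.2),
$$|\dot s|=|\dot s(-1)|\exp\Big(\nu\tau+\int_0^\tau\ell\Big)\simeq s^{-\nu}.$$
Since $dt/d\tau=s/|\dot s|$, the limit $t_*=\lim_{\tau\to\infty}t$ is finite, and
$$\lambda(t_*-t)\frac{|\dot s|}s=\lambda\int_0^\infty\exp\Big(-\lambda\tau'-\int_\tau^{\tau+\tau'}\ell\Big)d\tau'=1+O(\mathcal Ee^{-\theta\tau}).\tag{6.1}$$
At $\tau=0$ this gives $|t_*|\le K\mathcal E$. It also gives $t_*-t\simeq s^\lambda$.

By (1.2) and §2.1, $\rho\simeq1$ and $|u|+c\le K|\dot s|e^{-\nu X}\simeq r^{-\nu}$ behind the shock. By (1.1), $|u|\simeq c\simeq|\dot s|$ at the shock. This proves the rates. In particular, the pressure blows up at $(0,t_*)$ and the flow is bounded away from that point.

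The convergence for $R>1$ follows from (1.2) and (6.1). For $R<1$ it follows from $(t_*-t)/s\to0$. ∎

**Comparison with [3].** In [3] the radial variable is $R=e^X$, the self-similar time is $\lambda\tau$, and the similarity exponent is $1/\lambda$. Both modulation errors equal $-\ell/\lambda$. The unknowns called $V$, $\frac{\gamma-1}2Q$ and $B/R$ there are, in our notation,
$$\lambda^{-1}\big(V,\ C,\ C\rho^{-(\gamma-1)/2}\big).\tag{6.2}$$
The differentiated Riemann variables of [3] are an invertible constant linear combination of $V_X$, $C_X$ and $C(\log\rho)_X$.

The hypotheses of [3, Theorem 6.1] say that the data are compatible and that $q$ is small. They also say that the perturbations of (6.2) and of the differentiated variables are small after multiplication by $R^\lambda$. Since $\bar C\simeq R^{-\lambda}$ and $\bar\rho\simeq1$, they imply the hypothesis of Theorem 1, with $\mathcal E$ a constant multiple of the size of the data.

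Conversely, by (1.2), the perturbations of (6.2), of their $X$-derivatives and of the differentiated variables are all at most
$$K\mathcal ER^{-\lambda}\min(1,r^\theta)\le K\mathcal E\,R^{-\lambda+\vartheta\lambda/2}e^{-\vartheta\theta\tau}\qquad(0\le\vartheta\le1).$$

- The case $\vartheta=1$ gives part (a) of [3, Theorem 6.1], for any weight comparable to $R^{\lambda/2}$.
- The bound on $\ell$ is part (b).
- The case $\vartheta=0$, together with $|\mathbf h|\le K\mathcal E$, gives part (c).
- The cases $0<\vartheta<1$ give part (d).

Together with Theorem 1(b), this also gives [3, Corollary 6.2], and hence [3, Theorem 1.1].
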